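\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathsf E}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\uu}{\mathbf u}
\newcommand{\mm}{\mathbf m}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\renewcommand{\thetrma}{\Alph{trma}}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\newtheorem{Rem}{Remark}
\title{Linear and Kolmogorov widths of the weighted Besov classes with singularity at the origin: arbitrary $p$ and $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Vasil'eva's order estimates for the widths of weighted Besov classes with a critical singularity are extended to all exponents $1<p_1,p_2,q_1,q_2<\infty$. For the linear widths her four-exponent formula fails in an explicit region, where we find a fifth exponent; in this region a bounded set of smoothness parameters is excluded. For the Kolmogorov widths four exponents always suffice, but for $q_1=2$ a logarithmic factor may appear, and we determine it.
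\end{abstract}

\section{Introduction}

This paper deals with the orders of the widths of embeddings between Besov spaces whose weights have a critical singularity at the origin. No order relation between the exponents of the two spaces is assumed.

Let $\{\varphi_j\}$ be a smooth dyadic resolution of unity and $w$ a Muckenhoupt weight. The space $B^s_{p,q}(\R^d,w)$ is given by the norm
$$
\Bigl(\sum_{j\ge0}2^{jsq}\|{\cal F}^{-1}(\varphi_j{\cal F}u)\|_{L_p(w\,dx)}^q\Bigr)^{1/q}.
$$
Scalars are real, $p'=p/(p-1)$, $x_+=\max\{x,0\}$ and $\log=\log_2$. For an operator $T:X\to Y$ we put
$$
d_n(T)=\inf_{\dim L\le n}\ \sup_{\|x\|\le1}{\rm dist}(Tx,L),\qquad
\lambda_n(T)=\inf_{{\rm rk}\,A\le n}\|T-A\|.
$$
For a compact embedding these are the Kolmogorov and linear widths of the unit ball (see \cite{He}). The symbol $\vartheta_n$ stands for either of them. Constants in $\lesssim$ and $\asymp$ depend only on the fixed exponents and weights.

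Widths of weighted Besov classes were studied, among others, by Haroske and Skrzypczak \cite{HS} and by Zhang and Fang \cite{ZF}. The critical singularity was treated by Vasil'eva \cite{V}, who reduced the problem to finite-dimensional balls in a mixed norm. The Kolmogorov widths of such balls were later found for all finite target exponents $\ge2$ in \cite{V2}. Further cases are due to Dirksen and Ullrich \cite{DU} and to Malykhin and Ryutin \cite{MR}, who described all rigid cases. Guo \cite{Guo} found the linear widths of non-weighted Besov classes in a limiting case.

We use the weights of \cite{V}. Let $1<p_i,q_i<\infty$, $\delta=s_1-s_2+d/p_2-d/p_1$,
$$
g(x)=\begin{cases}|x|^{-\beta_g}\bigl|\log|x|\bigr|^{-\alpha_g}\rho_g\bigl(\bigl|\log|x|\bigr|\bigr),&|x|\le1/2,\\ |x|^{-\gamma_g},&|x|>1/2,\end{cases}
$$
and let $v$ be defined in the same way by $\beta_v,\alpha_v,\rho_v,\gamma_v$. We suppose that
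$$
\beta_g+\beta_v=\delta,\quad \gamma:=\gamma_g+\gamma_v>\delta,\quad \beta_g,\gamma_g>-d/p_1,\quad \beta_v,\gamma_v<d/p_2.
$$
The functions $\rho_g,\rho_v$ are positive and absolutely continuous on $[1,\infty)$, and their logarithmic derivatives are $o(1/y)$ as $y\to\infty$. Put $\alpha=\alpha_g+\alpha_v$, $\rho=\rho_g\rho_v$, $w_1=g^{-p_1}$, $w_2=v^{p_2}$, and consider
$$
{\rm Id}:B^{s_1}_{p_1,q_1}(\R^d,w_1)\to B^{s_2}_{p_2,q_2}(\R^d,w_2).
$$

For a pair $\uu=(u_1,u_2)$ let $\omega(\uu)=(1/u_2-1/u_1)_+$ and
\begin{align*}
\kappa(\uu)&=\bigl(\min\{\tfrac1{u_1},\tfrac12\}-\tfrac1{u_2}\bigr)_+,&\tau(\uu)&=u_2/2&&\text{if }\vartheta_n=d_n,\\
\kappa(\uu)&=\bigl(\min\{\tfrac1{u_1}-\tfrac12,\tfrac12-\tfrac1{u_2}\}\bigr)_+,&\tau(\uu)&=\min\{u_1',u_2\}/2&&\text{if }\vartheta_n=\lambda_n.
\end{align*}
We write $\p=(p_1,p_2)$, $\q=(q_1,q_2)$, $\omega=\omega(\p)$,
\begin{gather*}
a=\delta/d-\omega(\p),\qquad b=\alpha-\omega(\q),\\
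f_i=|1/p_i-1/2|,\qquad h_i=|1/q_i-1/2|,\qquad \Gamma_i=f_i+h_i,\\
f=\min\{f_1,f_2\},\quad h=\max\{h_1,h_2\},\quad H=h_1+h_2,\quad \Gamma=\min\{\Gamma_1,\Gamma_2\}.
\end{gather*}
Two situations need special attention:
\begin{itemize}
\item[(E)] $\vartheta_n=\lambda_n$, $q_1<2<q_2$, the numbers $p_1,p_2$ lie on the same side of $2$, and $f>h$;
\item[(L)] $\vartheta_n=d_n$ and $\max\{p_1,p_2\}<2=q_1<q_2$.
\end{itemize}
Define a set $J$ and numbers $\mu_j,\sigma_j,\kappa_j$ by the table
$$
\begin{array}{c|ccc|l}
j&\mu_j&\sigma_j&\kappa_j&j\in J\\ \hline
1&1&0&\kappa(\p)&\text{always}\\
2&\tau(\p)&0&0&\text{if }\kappa(\p)>0\\
3&0&1&\kappa(\q)&\text{always}\\
4&0&\tau(\q)&0&\text{if }\kappa(\q)>0\\
5&\frac H{\Gamma+H}&\frac\Gamma{\Gamma+H}&\frac{H(\Gamma-f)}{\Gamma+H}&\text{in case (E)}
\end{array}
$$
and put $\theta_j=a\mu_j+b\sigma_j+\kappa_j$, $\theta=\min_{j\in J}\theta_j$.

\begin{Trm}\label{main}
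Let $1<p_1,p_2,q_1,q_2<\infty$, $a>0$, $b>0$. In case {\rm(E)} suppose that $(a,b)$ does not belong to the bounded set
$$
\Pi=\{(a,b):\ b\le3/2,\ \ b\le a\le b+f\}.
$$
In assertions 1 and 2 let $\theta_j=\theta$ for exactly one index $j=j_*\in J$.
\begin{enumerate}
\item For the linear widths, $\lambda_n({\rm Id})\asymp n^{-\theta}\rho(n^{\sigma_{j_*}})$.
\item For the Kolmogorov widths, $d_n({\rm Id})\asymp n^{-\theta}\rho(n^{\sigma_{j_*}})$, unless {\rm(L)} holds, $j_*=3$ and $\theta_1\le\theta_3+f$. If {\rm(L)} holds, $j_*=3$ and $\theta_1<\theta_3+f$, then
$$
d_n({\rm Id})\asymp n^{-\theta}M_n^{\theta_3+f-\theta_1}\rho(\lceil n/M_n\rceil),\qquad M_n=(\log2n)^{1/(2f_2)}.
$$
\item In the remaining limiting cases (several minimal $\theta_j$, or $\theta_1=\theta_3+f$ in case {\rm(L)}) we have $\vartheta_n({\rm Id})=n^{-\theta+o(1)}$.
\end{enumerate}
\end{Trm}

The closest earlier result is Theorem 1 of \cite{V}. It requires $p_1\le p_2$ and $q_1\le q_2$. For $d_n$ it also requires that $p_2,q_2$ lie on the same side of $2$. For $\lambda_n$ it requires that both segments $[p_1,p_2]$, $[q_1,q_2]$ contain $2$, or that all four exponents lie on the same side of $2$. These conditions are removed here. They rule out both (E) and (L), where the answer has a different form.

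In case (E) we have
$$
\theta_5=\mu_5\theta_1+\sigma_5\theta_3-\frac{Hf-\Gamma h}{\Gamma+H},\qquad \mu_5+\sigma_5=1.
$$
Hence $j_*=5$ on an unbounded open set of $(a,b)$ whenever $Hf>\Gamma h$; this inequality always holds if $p_1=p_2$. For example, if $p_1=p_2=4/3$, $q_1=8/5$, $q_2=8/3$, $\delta/d=2.1$, $\alpha=2$ and $\rho=1$, then
$$
d_n({\rm Id})\asymp n^{-2.1},\qquad \lambda_n({\rm Id})\asymp n^{-2.09},
$$
although $\theta_1,\theta_3,\theta_4$ are the same for both widths.

Two questions are not settled here: the factor $n^{o(1)}$ in assertion 3, and the order of $\lambda_n$ in case (E) for $(a,b)\in\Pi$. Remark \ref{rem} shows that assertion 1 can fail on $\Pi$.

The main new step is Theorem \ref{lin} on the linear widths of balls in a mixed norm. For the upper estimate we compose a Gluskin-type operator with one that redistributes coordinates among the blocks. Operators of the second kind, built from combinatorial designs, were used for Kolmogorov widths in \cite{MR}; a related product construction of low-rank matrices occurs in \cite{CPR}. We use random partitions and estimate the norm through edge counts, in the spirit of \cite{FKS}. The Kolmogorov widths are handled by a vector-valued form of the Kashin--Gluskin theorem. Its proof adapts the expander arguments of \cite{BGIKS,AGR} and combines several scales, as in \cite{GLR}. The lower estimates develop the averaging method of Gluskin used in \cite{V}.

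\section{Preliminary results}

For $N\in\N$ and real $\nu>0$ put $\Phi_\uu(N,\nu)=1$ if $\kappa(\uu)=0$, and otherwise
$$
\Phi_\uu(N,\nu)=\min\bigl\{1,(N\nu^{-\tau})^{\kappa/(\tau-1)}\bigr\},\qquad \kappa=\kappa(\uu),\ \ \tau=\tau(\uu).
$$
The second term equals $(N^{1/u_2}\nu^{-1/2})^{\kappa/(1/2-1/u_2)}$ for $d_n$, and $N^{1/2-\kappa}\nu^{-1/2}$ for $\lambda_n$.

\begin{trma}[Pietsch, Stesin, Kashin, Gluskin; see \cite{Pi,Ka,Gl}]\label{A}
Let $1<u_1,u_2<\infty$. Then $\vartheta_{\lfloor\nu\rfloor}({\rm id}:l_{u_1}^N\to l_{u_2}^N)\lesssim N^{\omega(\uu)}\Phi_\uu(N,\nu)$. The reverse estimate holds for $\nu\le N/2$.
\end{trma}

Let $l_{p,q}^{m,k}=l_q^k(l_p^m)$, with the norm $\|\cdot\|_{p,q}$. Its elements consist of $k$ \emph{blocks} of length $m$. We use the normalized widths
$$
\phi_n(m,k)=m^{-\omega(\p)}k^{-\omega(\q)}\vartheta_n({\rm id}:l_{p_1,q_1}^{m,k}\to l_{p_2,q_2}^{m,k})\le1.
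$$
Applying Theorem \ref{A} in each block, we get
\begin{equation}\label{block}
\phi_n(m,k)\lesssim\Phi_\p(m,n/k).
\end{equation}
By Minkowski's inequality, for any normed space $E$ the interchange of two indices satisfies
\begin{equation}\label{mink}
\|l_s^k(l_t^m(E))\to l_t^m(l_s^k(E))\|\le1,\qquad s\le t.
\end{equation}

\begin{trma}[{\cite[Theorem 3]{V}}]\label{B}
If $1<p_1\le2\le p_2<\infty$, $1<q_1\le2\le q_2<\infty$ and $n\in\N$, then
$$
\lambda_n({\rm id}:l_{p_1,q_1}^{m,k}\to l_{p_2,q_2}^{m,k})\lesssim n^{-1/2}m^{\max\{1/p_1',1/p_2\}}k^{\max\{1/q_1',1/q_2\}}.
$$
\end{trma}

\begin{trma}[{part of \cite[Theorem 1]{V}}]\label{C}
If $a,b,\kappa(\p),\kappa(\q)>0$ and $j_*$ is unique, then $\vartheta_n({\rm Id})\asymp n^{-\theta}\rho(n^{\sigma_{j_*}})$.
\end{trma}

Let $Q_{\nu,\mm}$ be the cube with center $2^{-\nu}\mm$ and side $2^{-\nu}$.

\begin{trma}[{\cite{HS}; see \cite[Section 2]{V}}]\label{D}
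Up to isomorphisms of the two spaces, ${\rm Id}$ is the diagonal operator $D:l_{q_1}(l_{p_1})\to l_{q_2}(l_{p_2})$ with the entries
$$
D_{\nu,\mm}=2^{-\nu(s_1-s_2)}\Bigl(\int_{Q_{\nu,\mm}}w_1\Bigr)^{-1/p_1}\Bigl(\int_{Q_{\nu,\mm}}w_2\Bigr)^{1/p_2}.
$$
Here $\nu\in\Z_+$ is the outer index and $\mm\in\Z^d$ the inner one; each $\mm$ is repeated at most $2^d$ times, according to the types of wavelets.
\end{trma}

Both new lower estimates use the following random vector. Let $N=mk$ and $1\le l\le k$. The blocks of $\xi=\xi^{(l)}\in\R^N$ are independent. Each is zero with probability $1-l/k$, and otherwise is a uniformly chosen signed coordinate vector of $\R^m$. For $z\in\R^N$ put $Z=\langle z,\xi\rangle$. Then $\|Z\|_{L_2}=(l/N)^{1/2}\|z\|_2$ and
\begin{align}
\|Z\|_{L_t}&\le(l/N)^{1/t}\|z\|_t,&&1\le t\le2,\label{r1}\\
\|Z\|_{L_t}&\lesssim(l/N)^{1/2}\|z\|_2+(l/N)^{1/t}\|z\|_t,&&2\le t<\infty.\label{r2}
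\end{align}
Indeed, $Z$ is a sum of $k$ independent symmetric variables $Z_c$ with $\sum\E|Z_c|^t=(l/N)\|z\|_t^t$. For $t\le2$ we have $\E|Z|^t\le\E(\sum Z_c^2)^{t/2}\le\sum\E|Z_c|^t$, and (\ref{r2}) is Rosenthal's inequality \cite{Ro}.

\section{Estimates for Kolmogorov widths of balls in a mixed norm}

In this section $\vartheta_n=d_n$. We write $[k]=\{1,\dots,k\}$.

\begin{Lem}\label{hash}
Let $1<q<\infty$, $1\le\nu\le k$, $W\subset\N\cap[1,\nu]$. There is a family of at most $2\nu|W|$ subsets of $[k]$, called cells, with the following property. Let vectors $y_1,\dots,y_k$ of a normed space have zero sum over each cell, and let $u_1\ge\dots\ge u_k$ be their norms in non-increasing order. If the integers $l_w\in[0,k]$ are non-increasing in $w\in W$ and $\sum w^2l_w\le2\nu$, then
$$
\sum_{w\in W}w\sum_{j\le l_w}u_j\le C_qk^{1/q}\|u\|_{q'}.
$$
\end{Lem}

\begin{proof}
For $w\in W$ and $1\le i\le w$ take independent uniformly random maps $\psi_{w,i}:[k]\to[\lceil\nu/w\rceil]$. Their fibres, counted with multiplicity, are the cells of level $w$. There are at most $2\nu$ of them, and each point lies in exactly $w$.

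A \emph{configuration} consists of a nonempty set $T\subset[k]$ and subsets $S_w\subset T$ that decrease with $w$ and satisfy $\sum w^2|S_w|\le2\nu$. Let $X$ be the sum of $|C\cap T|-1$ over all $w$ and all cells $C$ of level $w$ that meet $S_w$.

Order $T$ so that each $S_w$ is an initial segment. Then $X$ counts the triples $(j,w,i)$, $j\in T$, such that $\psi_{w,i}(j)=\psi_{w,i}(j')$ for some earlier $j'\in S_w$. Given the values at the earlier points, these events for a fixed $j$ are independent and have probabilities at most $w|S_w|/\nu$. Hence $\E e^X\le e^{4|T|}$.

A configuration is determined by $T$ and the function $j\mapsto\#\{w:j\in S_w\}$ on $T$, whose sum is at most $2k$. So there are at most $\binom kt\binom{2k+t}t\le(3ek/t)^{2t}$ configurations with $|T|=t$. By Markov's inequality and the union bound, the maps can be chosen so that
\begin{equation}\label{coll}
X\lesssim|T|\ln(ek/|T|)\quad\text{for all configurations.}
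\end{equation}

Renumber the points so that $\|y_j\|=u_j$, and put $u_{k+1}=0$. In each cell $C$ the largest $u_j$ is at most the sum of the others. Therefore
$$
\sum_{j\in C}u_j\le2\sum_{t=1}^k(u_t-u_{t+1})(|C\cap[t]|-1)_+.
$$
Sum this over all $w$ and all cells of level $w$ that meet $[l_w]$. Applying (\ref{coll}) to $T=[t]$, $S_w=[\min\{l_w,t\}]$, we get
$$
\sum_ww\sum_{j\le l_w}u_j\lesssim\sum_t(u_t-u_{t+1})\,t\ln\frac{ek}t\le\sum_ju_j\ln\frac{ek}j\lesssim k^{1/q}\|u\|_{q'}.\qedhere
$$
\end{proof}

\begin{Sta}\label{vec}
Let $\kappa(\q)>0$, $k\in\N$, $\nu>0$, $\Phi=\Phi_\q(k,\nu)$. There is a subspace $L\subset\R^k$, $\dim L\le\nu$, such that for every finite-dimensional normed space $E$ and every $x$ in the unit ball of $l_{q_1}^k(E)$
$$
{\rm dist}_{l_{q_2}^k(E)}(x,L\otimes E)\le C_\q\begin{cases}\Phi,&q_1\ne2,\\ \Phi\sqrt{\log(2/\Phi)},&q_1=2.\end{cases}
$$
\end{Sta}

\begin{proof}
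It suffices to achieve $\dim L\lesssim\nu$. Put $q=q_2$, $\eta=k^{1/q}\nu^{-1/2}$. We may assume that $\eta<1$ and $\nu<k$, since otherwise $L=0$ or $L=\R^k$ will do. Define $l_*\in(1,\nu]$ by $l_*^{1/q-1/2}=\eta$.

The space $L$ will be spanned by indicators of cells from Lemma \ref{hash}. By duality, we must estimate $\|u\|_{q_1'}$, where $u$ is the rearranged sequence of norms of vectors $y_j\in E^*$ with zero sums over the cells, and $\|u\|_{q'}=1$.

\emph{The case $q_1\ne2$.} Since $u_j\le j^{-1/q'}$ and $q_1'>q'$, the terms with $j>l_*$ have $l_{q_1'}$-norm at most $l_*^{1/q-1/q_1}\le\Phi$. For $l=1,2,4,\ldots\le l_*$ put $R_l=l$ if $q_1<2$, and $R_l=l_*/l$ if $q_1>2$. Then $\eta l^{1/2-1/q_1}=\Phi R_l^{-h_1}$. Let $\nu_l=\nu R_l^{-h_1}$, so that $\sum\nu_l\lesssim\nu$.

If $\nu_l\ge l$, we use the cells corresponding to $\nu_l$ and $W=\{\lfloor\sqrt{\nu_l/l}\rfloor\}$. With $l_w=l$, Lemma \ref{hash} gives $u_l\lesssim k^{1/q}(\nu_ll)^{-1/2}$. If $\nu_l<l$, the same bound follows from $u_l\le l^{-1/q'}\le k^{1/q}/l$. Thus the terms with $j\le l_*$ have norm at most
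$$
\sum_ll^{1/q_1'}u_l\lesssim\Phi\sum_lR_l^{-h_1/2}\lesssim\Phi.
$$

\emph{The case $q_1=2$.} Here $\Phi=\eta$. Let $w_0$ be the largest power of two not exceeding $\sqrt{\nu/l_*}$, and let $W$ consist of the powers of two in $[w_0,\sqrt\nu]$. Then $|W|\lesssim\log(2/\eta)$. Put $U=\|u\|_2$, $\zeta=U/\sqrt\nu$ and $l_w=\#\{j:u_j\ge w\zeta\}$. We have $\sum w^2l_w\le\frac43U^2/\zeta^2\le2\nu$. If $u_j\ge w_0\zeta$, then $W$ contains a number between $u_j/(2\zeta)$ and $u_j/\zeta$. Hence
$$
\sum_{u_j\ge w_0\zeta}u_j^2\le2\zeta\sum_ww\sum_{j\le l_w}u_j\lesssim\eta U,\qquad
\sum_{u_j<w_0\zeta}u_j^2\le(w_0\zeta)^{2-q'}\le\eta^{q'}U^{2-q'}.
$$
It follows that $U\lesssim\eta$, while $\dim L\lesssim\nu\log(2/\eta)$. It remains to use this result with $\nu/\log(2/\eta)$ in place of $\nu$ (or to take $L=0$ if the new value of $\eta$ is at least $1$).
\end{proof}

\begin{Trm}\label{kol}
Let $\kappa(\p)=0<\kappa(\q)$, $m,k,n\in\N$, $\Phi=\Phi_\q(k,n/m)$. If {\rm(L)} does not hold, then $\phi_n(m,k)\lesssim\Phi$. In case {\rm(L)},
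\begin{align}
\phi_n(m,k)&\lesssim\Phi\,\min\bigl\{m,(\log(2/\Phi))^{1/(2f_2)}\bigr\}^f,\label{Lup}\\
\phi_n(m,k)&\gtrsim k^{-\kappa(\q)}m^{-\omega}\min\bigl\{m^{f_2},\sqrt{\log2k}\bigr\}\quad\text{if }n\le mk/2.\label{Llow}
\end{align}
\end{Trm}

\begin{proof}
\emph{Proof of the upper estimate.} We may assume that $\Phi<1$; then $n\ge2$. If $q_1\ne2$, apply Proposition \ref{vec} with $E=l_{p_2}^m$ and $\nu=n/m$.

Let $q_1=2$. Factoring through $l_s^{mk}$ with $s=\max\{p_2,q_2\}$, we get from Theorem \ref{A}
\begin{equation}\label{euc}
d_{\lfloor n/2\rfloor}({\rm id}:l_2^{mk}\to l_{p_2,q_2}^{m,k})\lesssim n^{-1/2}m^{1/p_2}k^{1/q_2}=m^{1/p_2-1/2}\Phi.
\end{equation}
So $\phi_n\lesssim m^c\Phi$ with $c=(1/2-1/p_1)_++1/p_2-1/2-\omega$. Since $p_2\le\max\{p_1,2\}$, we have $c=0$ outside (L). In case (L) we have $c=f_2-\omega=f$.

It remains to prove (\ref{Lup}) for $m>M:=(\log(2/\Phi))^{1/(2f_2)}$. Let $\|x\|_{p_1,2}\le1$ and $s=\lfloor m/M\rfloor$. Write $x=x'+x''$, where $x'$ retains the $s$ entries of largest modulus in each block. Then $\|x'\|_{p_2,2}\le s^\omega$ and $\|x''\|_2\le s^{-f_1}$. Approximate $x'$ by Proposition \ref{vec} with $\nu=n/(2m)$, and $x''$ by (\ref{euc}). Since $f_2-f_1\le\omega$, the error is
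$$
\lesssim\Phi(M^{f_2}s^\omega+m^{f_2}s^{-f_1})\lesssim\Phi M^{f_2}s^\omega\le\Phi m^\omega M^f.
$$

\emph{Proof of the lower estimate.} Write $p=p_2$, $q=q_2$, $N=mk$; then $q'<2<p'$. Let a subspace of dimension at most $N/2$ approximate the unit ball of $l_{p_1,2}^{m,k}$ with error $\varepsilon$. Let $P$ be the orthogonal projection onto its orthogonal complement. Then $\langle x,Px\rangle\le\varepsilon\|x\|_{p_1,2}\|Px\|_{p',q'}$ for all $x$.

Take $x=\xi=\xi^{(l)}$. The variable $\|\xi\|_{p_1,2}^2$ is binomial with mean $l\ge1$, so $\E\|\xi\|_{p_1,2}^q\lesssim l^{q/2}$. By H\"older's inequality,
\begin{equation}\label{av}
l/2\le(l/N)\,{\rm tr}\,P=\E\langle\xi,P\xi\rangle\lesssim\varepsilon\sqrt l\,\bigl(\E\|P\xi\|_{p',q'}^{q'}\bigr)^{1/q'}.
\end{equation}
Let $\Lambda$ be the number of powers of two $l\in[1,k]$, and put $t_l=\sqrt{l/(k\Lambda)}$,
$$
\Sigma_l=\frac1N\sum_{P_{ij}\ne0}P_{ij}^2\min\bigl\{(|P_{ij}|/t_l)^{p'-2},(t_l/|P_{ij}|)^{2-q'}\bigr\}.
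$$
Since $\sum P_{ij}^2\le N$, summing geometric progressions gives $\sum_l\Sigma_l\lesssim1$. Fix $l$ with $\Sigma_l\lesssim1/\Lambda$. Write $P=P'+P''$, where $P'$ retains the entries of modulus at most $t_l$. As $l/\Lambda=kt_l^2$, we have
$$
\frac lN\sum|P'_{ij}|^{p'}\lesssim kt_l^{p'},\qquad \frac lN\sum|P''_{ij}|^{q'}\lesssim kt_l^{q'}.
$$
Further, $\|P\xi\|_{p',q'}\le k^{1/q'-1/p'}\|P'\xi\|_{p'}+\|P''\xi\|_{q'}$, and the rows of $P'$ have Euclidean norm at most $1$. By (\ref{r2}) and (\ref{r1}),
$$
\bigl(\E\|P\xi\|_{p',q'}^{q'}\bigr)^{1/q'}\lesssim k^{1/q'}\bigl(m^{1/p'}\sqrt{l/N}+t_l\bigr)=k^{\kappa(\q)}\sqrt l\,(m^{-f_2}+\Lambda^{-1/2}).
$$
Substitution into (\ref{av}) gives (\ref{Llow}).
\end{proof}

\section{Estimates for linear widths of balls in a mixed norm}

In this section $\vartheta_n=\lambda_n$ and $q_1<2<q_2$. Thus $H=1/q_1-1/q_2$ and $\kappa(\q)=H-h$.

Call an $N\times N$ matrix $B$ an \emph{$r$-residual} if ${\rm rk}(I-B)\le N/r$. The $n$th linear width of an identity operator is the least norm of an $(N/n)$-residual. A direct sum of $r$-residuals is an $r$-residual. A product of two $r$-residuals is an $(r/2)$-residual, since $I-B_2B_1=(I-B_2)+B_2(I-B_1)$.

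\begin{Lem}\label{exp}
Let {\rm(E)} hold with $p_1,p_2<2$, and let $\chi=f_1+f_2$. For $m\in\N$ and powers of two $k\ge1$, $r\ge2$ there is an $r$-residual $B$, whose nonzero entries have the same sign, such that
$$
\|B:l_{p_1',q_1}^{m,k}\to l_{p_2,q_2}^{m,k}\|\lesssim r\,m^\chi(m^{-\Gamma}+k^{-H}).
$$
\end{Lem}

\begin{proof}
If $r\ge k$, take $B=I$, which has norm $m^\chi$. Let $r<k$. From (E) we get $\chi>\max\{\Gamma_1,\Gamma_2\}$; also $\Gamma_1+\Gamma_2=\chi+H$. Fix $\eta\in(0,1)$ with $\eta\chi<\chi-\Gamma_1$.

Identify $[k]$ with the group $\Z_2^{\log k}$ and choose a subgroup $G$ of order $r$. Let $\pi_1,\dots,\pi_m$ be independent uniformly random permutations of $[k]$, and put $\pi_{i,g}(c)=\pi_i^{-1}(\pi_i(c)+g)$. Let $U_g$ be the matrix of the permutation $(i,c)\mapsto(i,\pi_{i,g}(c))$ of the coordinates, where $c$ numbers the blocks. Put
$$
B=-\sum_{g\in G\setminus\{0\}}U_g.
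$$
Then $I-B$ is a direct sum of $r\times r$ matrices of ones, so $B$ is an $r$-residual. It suffices to choose the $\pi_i$ so that $\|U_g\|\lesssim m^\chi(m^{-\Gamma}+k^{-H})$ for all $g\in G\setminus\{0\}$.

For $S,T\subset[k]$ let $E_g(S,T)=\#\{(i,c):c\in S,\ \pi_{i,g}(c)\in T\}$. We claim that with positive probability
\begin{equation}\label{edges}
E_g(S,T)\lesssim z+\frac{mst}k\Bigl(\frac kz\Bigr)^\eta,\qquad s=|S|,\ \ t=|T|,\ \ z=\max\{s,t\},
\end{equation}
for all $g\in G\setminus\{0\}$ and all nonempty $S,T$.

For fixed $g$, the $\pi_{i,g}$ are independent uniform perfect matchings of $[k]$. Such a matching contains $j$ given disjoint pairs with probability
$$
[(k-1)(k-3)\cdots(k-2j+1)]^{-1}\le((k-1)!!)^{-2j/k}\le(2e/k)^j.
$$
Let $u$ be the right-hand side of (\ref{edges}), multiplied by $\max\{2e^3,5/\eta\}$ and rounded up. If $E_g(S,T)\ge2u$, then the matchings together contain $u$ out of at most $mst$ prescribed pairs. The probability of this is at most
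$$
\binom{mst}u\Bigl(\frac{2e}k\Bigr)^u\le\Bigl(\frac{2e^2mst}{ku}\Bigr)^u\le\Bigl(\frac z{ek}\Bigr)^{\eta u}\le\Bigl(\frac z{ek}\Bigr)^{5z}.
$$
There are at most $(ek/z)^{2z}$ pairs $(S,T)$ with a given $z$, and $(z/ek)^z\le1/(ek)$. So the total probability of failure is at most $rk(ek)^{-3}<1$. This proves the claim.

Let $\|x\|_{p_1',q_1}\le1$ and $\|y\|_{p_2',q_2'}\le1$. Order the blocks of $x$ by decreasing norm. For $s=1,2,4,\dots,k$ let $S_s$ be the set of blocks whose positions lie in $[s,2s)$. Define $T_t$ in the same way from $y$. Then
$$
\|x|_{S_s}\|_{p_1'}\le s^{1/p_1'-1/q_1}=s^{-\Gamma_1},\qquad \|y|_{T_t}\|_{p_2'}\le t^{1/p_2'-1/q_2'}=t^{-\Gamma_2}.
$$
Since $1/p_1'+1/p_2'+\chi=1$, H\"older's inequality gives
$$
|\langle U_gx,y\rangle|\le\sum_{s,t}s^{-\Gamma_1}t^{-\Gamma_2}E_g(S_s,T_t)^\chi.
$$
Apply (\ref{edges}) to supersets of $S_s,T_t$ of sizes $s,t$, and use also the trivial bound $E_g\le m\min\{s,t\}$. The last sum is then $\lesssim\Sigma'+\Sigma''$, where
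\begin{align*}
\Sigma'&=\sum_{s\le t}s^{-H}(t/s)^{-\Gamma_2}\min\{t/s,m\}^\chi+\sum_{t<s}t^{-H}(s/t)^{-\Gamma_1}\min\{s/t,m\}^\chi,\\
\Sigma''&=m^\chi k^{-H}\sum_{s,t}(s/k)^{\chi-\Gamma_1-\eta\chi}(t/k)^{\chi-\Gamma_2}.
\end{align*}
Summing the geometric progressions, we get $\Sigma'\lesssim m^{\chi-\Gamma}$ and $\Sigma''\lesssim m^\chi k^{-H}$.
\end{proof}

\begin{Trm}\label{lin}
Let $q_1<2<q_2$, $N=mk$, $1\le n<N$. If {\rm(E)} does not hold, then $\phi_n(m,k)\lesssim\Phi_\q(k,n/m)$. In case {\rm(E)} we have
\begin{equation}\label{E1}
\phi_n(m,k)\lesssim m^{f-h}\Phi_\q(k,n/m);
\end{equation}
if $m,k$ are powers of two and $K=\min\{m,k^{H/\Gamma}\}$, then
\begin{equation}\label{E2}
\phi_n(m,k)\lesssim(N/n)^{3/2}K^{f-\Gamma}\bigl(kK^{-\Gamma/H}\bigr)^{-\kappa(\q)};
\end{equation}
and if $n\le N/64$, then
\begin{equation}\label{E3}
\phi_n(m,k)\gtrsim\min\Bigl\{1,\ \sqrt{N/n}\,\frac{m^f}{m^\Gamma+k^H}\Bigr\}.
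\end{equation}
\end{Trm}

The estimates (\ref{E2}) and (\ref{E3}) agree for $m^\Gamma\asymp k^H$, $n\asymp N$. This point is the source of $\theta_5$.

\begin{proof}
\emph{Proof of the upper estimates.} Let $1/s=1/2+h$. By Theorem \ref{A}, there is a $k\times k$ matrix $B_0$ with ${\rm rk}(I-B_0)\le n/m$ and $\|B_0:l_s^k\to l_{s'}^k\|\lesssim k^{1/2-h}\sqrt{m/n}$. For $s\le p\le s'$, two applications of (\ref{mink}) give the same bound for $B_0\otimes I_m:l_s^k(l_p^m)\to l_{s'}^k(l_p^m)$.

Passing to the outer exponents $q_1,q_2$ costs the factor $k^{2h-H}$. Passing to the inner exponents $p_1,p_2$ costs $m^{\omega+c}$, where $c$ is the distance from $1/p$ to the segment with ends $1/p_1$, $1/p_2$. So $\phi_n\lesssim m^ck^{1/2-\kappa(\q)}\sqrt{m/n}$. The least possible $c$ is $f-h$ in case (E), and $0$ otherwise. This proves the first assertion and (\ref{E1}).

From now on (E) holds. Transposition replaces $(p_1,q_1,p_2,q_2)$ by $(p_2',q_2',p_1',q_1')$ and preserves $\phi_n,f,h,H,\Gamma$. So we may assume that $p_1,p_2<q_1<2$. Then $f_2-\omega=f$.

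Choose a power of two $r\in[2N/n,4N/n)$. For any $m_1,k_2\in\N$, Theorem \ref{B} gives an $r$-residual $B_1$ such that
\begin{equation}\label{B1}
\|B_1:l_{p_1,q_1}^{m_1,k_2}\to l_{p_1',q_2}^{m_1,k_2}\|\lesssim r^{1/2}m_1^{-f_1}k_2^{-\kappa(\q)}
\end{equation}
(if $r>m_1k_2$, take $B_1=I$).

Suppose that $K=m$. Write $k=k_1k_2$, where $k_1\asymp m^{\Gamma/H}$ is a power of two, and consider the chain
$$
l_{q_1}^{k_1}(l_{q_1}^{k_2}(l_{p_1}^m))\to l_{q_1}^{k_1}(l_{q_2}^{k_2}(l_{p_1'}^m))\to l_{q_2}^{k_2}(l_{q_1}^{k_1}(l_{p_1'}^m))\to l_{q_2}^{k_2}(l_{q_2}^{k_1}(l_{p_2}^m)).
$$
The first map is the direct sum of $k_1$ copies of (\ref{B1}). The second is the identity of $\R^N$, a contraction by (\ref{mink}). The third is the direct sum of $k_2$ copies of the matrix from Lemma \ref{exp}; its norm is $\lesssim rm^{\chi-\Gamma}$. The composition is an $(N/n)$-residual of norm $\lesssim r^{3/2}m^{f_2-\Gamma}k_2^{-\kappa(\q)}$. This gives (\ref{E2}).

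Suppose that $K<m$. Write $m=m_1m_2$, where $m_1\asymp K$ is a power of two, and consider
$$
l_{q_1}^k(l_{p_1}^{m_2}(l_{p_1}^{m_1}))\to l_{q_1}^k(l_{p_2}^{m_2}(l_{p_1'}^{m_1}))\to l_{q_1}^k(l_{p_1'}^{m_1}(l_{p_2}^{m_2}))\to l_{q_2}^k(l_{p_2}^{m_1}(l_{p_2}^{m_2})).
$$
The first map is a direct sum of copies of (\ref{B1}) with $k_2=1$; its norm is $\lesssim m_2^\omega r^{1/2}K^{-f_1}$. The second is the identity, a contraction by (\ref{mink}). The third is the matrix from Lemma \ref{exp} acting on $l_{p_2}^{m_2}$-valued vectors. Its entries have the same sign, so by the triangle inequality its norm is still $\lesssim rK^{\chi-\Gamma}$. The composition is an $(N/n)$-residual of norm $\lesssim r^{3/2}m_2^\omega K^{f_2-\Gamma}\asymp r^{3/2}m^\omega K^{f-\Gamma}$. This completes the proof of (\ref{E2}).

\emph{Proof of the lower estimate.} Let $B=I-A$, ${\rm rk}\,A\le n$, and let $\beta=m^\omega\phi$ be the norm of $B:l_{p_1,q_1}^{m,k}\to l_{p_2,q_2}^{m,k}$. We may assume that $\phi\le1/8$. Denote the rows of $B$ by $b_i=(b_{ij})_j$, and the arithmetic mean over $i\in[N]$ by ${\rm Av}$. We test $B$ in three ways, each time bounding an arithmetic mean by a power mean.

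First, each column of $B$ has $l_{q_2}$-norm at most $\beta$. Hence
\begin{equation}\label{t1}
{\rm Av}\,\|b_i\|_{q_2}\le\beta.
\end{equation}

Second, let $y$ consist of independent random signs on one block $C$ and vanish elsewhere. Since $2<q_1'<p_1'$,
$$
\Bigl(\sum_{i\in C}\|b_i\|_{q_1'}^{q_1'}\Bigr)^{1/q_1'}\le\bigl(\E\|B^Ty\|_{q_1'}^{q_1'}\bigr)^{1/q_1'}\le m^{1/q_1'-1/p_1'}\beta m^{1/p_2'}.
$$
Hence
\begin{equation}\label{t2}
{\rm Av}\,\|b_i\|_{q_1'}\le m^{f_1-f_2}\beta.
\end{equation}

Third, let $\xi=\xi^{(k)}$ and $Z_i=\langle b_i,\xi\rangle$. We have $\|B\xi\|_{p_2}\le k^{1/p_2-1/q_2}\beta k^{1/q_1}$, so
\begin{equation}\label{t3}
{\rm Av}\,\|Z_i\|_{L_{p_2}}\le m^{-1/p_2}k^H\beta.
\end{equation}

Let $t>2$. If $m^{-1/t}\|b_i\|_t\le m^{-1/2}\|b_i\|_2=\|Z_i\|_{L_2}$, then $\|Z_i\|_{L_t}\lesssim\|Z_i\|_{L_2}$ by (\ref{r2}). H\"older's inequality then gives $\|Z_i\|_{L_2}\lesssim\|Z_i\|_{L_{p_2}}$. So in all cases
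$$
\|b_i\|_2\lesssim m^{1/2}\|Z_i\|_{L_{p_2}}+m^{1/2-1/t}\|b_i\|_t.
$$
Take $t=q_2$ if $\Gamma=\Gamma_2$, and $t=q_1'$ otherwise. From (\ref{t1})--(\ref{t3}) we get
\begin{equation}\label{R}
R:={\rm Av}\,\|b_i\|_2\lesssim\beta m^{-f_2}(k^H+m^\Gamma)=\phi\,m^{-f}(k^H+m^\Gamma).
\end{equation}

The diagonal part of $B$ is the average of the matrices $SBS$ over all diagonal sign matrices $S$, so its norm is at most $\beta$. Testing it on coordinate vectors and on indicators of blocks, we obtain ${\rm Av}\,|b_{ii}|\le\beta\min\{1,m^{1/p_1-1/p_2}\}=\phi\le1/8$. Therefore at least $N/2$ indices satisfy both $|b_{ii}|\le1/2$ and $\|b_i\|_2\le4R$. For the corresponding principal submatrix $A_0$ of $A$ we have
$$
N/4\le{\rm tr}\,A_0\le\sqrt{{\rm rk}\,A_0}\,\|A_0\|_{HS}\le\sqrt{nN}\,(1+4R).
$$
Since $N\ge64n$, this gives $R\ge\frac1{32}\sqrt{N/n}$. Now (\ref{E3}) follows from (\ref{R}).
\end{proof}

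\section{Bounds for widths of weighted Besov classes}

We first estimate the entries of $D$. Put $l=\lfloor\log\max\{1,\|\mm\|_\infty\}\rfloor$ and $t=1+\nu-l$. If $\mm\ne0$, the weights are constant on $Q_{\nu,\mm}$ up to bounded factors, and $D_{\nu,\mm}\asymp2^{-\nu\delta}(gv)(2^{-\nu}\mm)$. If $\mm=0$, then, since $\beta_g>-d/p_1$ and $\beta_v<d/p_2$, the mean values of the weights have the order of their values at $|x|=2^{-\nu}$. Thus
\begin{equation}\label{entries}
D_{\nu,\mm}\asymp2^{-l\delta}\begin{cases}t^{-\alpha}\rho(t),&t\ge1,\\ 2^{(\gamma-\delta)t},&t\le0.\end{cases}
\end{equation}
Note that $\rho(x)/\rho(y)\le C_\varepsilon\max\{x/y,y/x\}^\varepsilon$ for each $\varepsilon>0$. Put
$$
G_n(m,k)=m^{-a}k^{-b}\phi_n(m,k).
$$

Given $m,k\in\N$, restrict $D$ to the least $l$ with $2^{ld}\ge m$ and to $k\le t<2k$. By Theorem \ref{D},
\begin{equation}\label{low}
\vartheta_n({\rm Id})\gtrsim G_n(m,k)\rho(k).
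\end{equation}
Conversely, split $D$ into parts with fixed $l$ and $2^j\le1+|t|<2^{j+1}$. Such a part involves at most $k=2^{j+1}$ values of $\nu$, with at most $m=2^{(l+3)d}$ coordinates for each. Its entries are $\lesssim m^{-\delta/d}k^{-\alpha}\rho(k)$. The norms of the parts are summable, since $a,b>0$. Hence $D$ is compact, and by the subadditivity of widths
\begin{equation}\label{up}
\vartheta_{\sum n_{m,k}}({\rm Id})\lesssim\sum_{m,k}G_{n_{m,k}}(m,k)\rho(k).
\end{equation}
Here, and in all upper estimates below, $m$ and $k$ run over the powers of two.

\begin{Lem}\label{sum}
Let each of the sequences $m_n\ge1$, $k_n\ge1$, $F_n>0$ vary by a uniformly bounded factor on the segments $[n,2n]$. Put
$$
\Delta_n=\Delta_n(m,k)=\max\{m/m_n,m_n/m\}\max\{k/k_n,k_n/k\}.
$$
Suppose that for some $c>0$
\begin{equation}\label{hyp}
G_n(m,k)\lesssim F_n\Delta_n^{-c}\qquad\text{whenever }1\le n<mk.
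\end{equation}
Then $\vartheta_n({\rm Id})\lesssim F_n\rho(k_n)$.
\end{Lem}

\begin{proof}
For $n\ge mk$ we have $G_n=0$. We may assume that $c\le\min\{a,b\}$; then also $G_0\lesssim F_1\Delta_1^{-c}$. Put $n_{m,k}=\lfloor n\Delta_n^{-\varepsilon}\rfloor$ and $n'=\max\{1,n_{m,k}\}$. Then $\sum n_{m,k}\le C_\varepsilon n$ and $1\le n/n'\le2\Delta_n^\varepsilon$.

Hence $F_{n'}\lesssim F_n\Delta_n^{C\varepsilon}$ and $\Delta_{n'}\gtrsim\Delta_n^{1-C\varepsilon}$, with $C$ independent of $\varepsilon$. Also $\rho(k)\lesssim\rho(k_n)\Delta_n^\varepsilon$. For small $\varepsilon$ the right-hand side of (\ref{up}) is therefore $\lesssim F_n\rho(k_n)\sum_{m,k}\Delta_n^{-c/2}\lesssim F_n\rho(k_n)$. The regularity of $F_n$ and $k_n$ allows us to remove the factor $C_\varepsilon$ from the index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $j_*$ is unique. By Theorem \ref{C}, we may assume that $\kappa(\p)\kappa(\q)=0$.

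\emph{Proof of the upper estimate.} We verify (\ref{hyp}). Except at the end of Step 3, we take $m_n=n^{\mu_{j_*}}$, $k_n=n^{\sigma_{j_*}}$, $F_n=n^{-\theta}$.

{\bf Step 1.} Suppose that real numbers $m',k',n_j\ge1$ ($j\in J$) satisfy
\begin{equation}\label{rep}
n=\prod n_j,\qquad m=m'\prod n_j^{\mu_j},\qquad k=k'\prod n_j^{\sigma_j}.
\end{equation}
Then $m/m_n$ and $k/k_n$ are products of fixed powers of $m'$, $k'$ and $n_j$, $j\ne j_*$. Hence, for some $c>0$,
\begin{equation}\label{key}
m^{-a}k^{-b}\prod n_j^{-\kappa_j}=n^{-\theta}(m')^{-a}(k')^{-b}\prod_{j\ne j_*}n_j^{\theta-\theta_j}\le n^{-\theta}\Delta_n^{-c}.
\end{equation}

{\bf Step 2.} Let $\kappa(\p)=0$ and $n<mk$. We construct a representation (\ref{rep}); the numbers that are not specified equal $1$. Put $n_1=\min\{m,n\}$, $m'=m/n_1$, $\nu=n/n_1\in[1,k]$, $\tau=\tau(\q)$.
\begin{itemize}
\item If $\kappa(\q)=0$, put $n_3=\nu$, $k'=k/\nu$.
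\item If $\kappa(\q)>0$ and $k\ge\nu^\tau$, put $n_4=\nu$, $k'=k\nu^{-\tau}$.
\item Otherwise define $n_3,n_4\ge1$ by $n_3n_4=\nu$, $n_3n_4^\tau=k$.
\end{itemize}
In each case $\Phi_\q(k,n/m)=n_3^{-\kappa_3}=\prod n_j^{-\kappa_j}$. Outside (E) and (L) we have $\phi_n\lesssim\Phi_\q(k,n/m)$: this is trivial if $\kappa(\q)=0$, and follows from Theorems \ref{kol} and \ref{lin} otherwise. So (\ref{key}) gives (\ref{hyp}).

If $\kappa(\q)=0<\kappa(\p)$, we interchange the roles of $m$ and $k$ and use (\ref{block}).

{\bf Step 3.} Let (L) hold. We use the representation of Step 2. By (\ref{Lup}), the middle expression in (\ref{key}) must now be multiplied by $\min\{n_1,M_{n_3}\}^f$ (note that $n_3=1$ if $m\ne n_1$). If $j_*\ne3$, this factor is absorbed by $n_3^{(\theta-\theta_3)/2}$. If $j_*=3$ and $\theta_1>\theta_3+f$, we bound it by $n_1^f$, and the exponent of $n_1$ remains negative. In both cases (\ref{hyp}) holds with a smaller $c$.

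Let $j_*=3$ and $\theta_1<\theta_3+f$. Then
$$
n_1^{\theta_3-\theta_1}\min\{n_1,M_n\}^f\le M_n^{\theta_3+f-\theta_1}\max\{n_1/M_n,M_n/n_1\}^{-c}.
$$
Also $m/M_n=m'n_1/M_n$ and $kM_n/n=k'n_4^{\tau-1}M_n/n_1$. So (\ref{hyp}) holds with $m_n=M_n$, $k_n=\lceil n/M_n\rceil$ and $F_n=n^{-\theta}M_n^{\theta_3+f-\theta_1}$.

{\bf Step 4.} Let (E) hold; then $\kappa(\p)=0$. Since $(a,b)\notin\Pi$, at least one of the following three cases occurs.

If $a<b$, then $j_*=1$, and (\ref{hyp}) follows from $G_n\le n^{-a}(mk/n)^{-a}k^{a-b}$.

Let $a>b+f$. As $\Gamma>H$, we have $\sigma_5>1/2$, and
$$
\theta_5=\mu_5(a-f)+\sigma_5(b+H)>b+H/2\ge\theta_3,\qquad a-(f-h)>b+h\ge\theta_3.
$$
So $j_*\in\{3,4\}$. By (\ref{E1}), Step 2, which involves only $j=1,3,4$, applies with $a-(f-h)$ in place of $a$ and with the same $\theta$ and $j_*$.

Finally, let $a\ge b>3/2$. Then $\theta>3/2$. Since $\theta_4-\theta_3=(\tau-1)(b-\frac1{2\tau})>0$, we have $j_*\in\{1,3,5\}$ and $\mu_{j_*}+\sigma_{j_*}=1$. With $K$ from (\ref{E2}), put
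$$
n_1=m/K,\qquad n_3=kK^{-\Gamma/H},\qquad n_5=K^{1/\mu_5}.
$$
This is a representation (\ref{rep}) with $N=mk$ in place of $n$. The estimate (\ref{E2}) says that $\phi_n\lesssim(N/n)^{3/2}\prod n_j^{-\kappa_j}$. By (\ref{key}),
$$
G_n(m,k)\lesssim(N/n)^{3/2}N^{-\theta}\Delta_N^{-c}=n^{-\theta}(N/n)^{3/2-\theta}\Delta_N^{-c}.
$$
Since $\Delta_n\le(N/n)\Delta_N$ and $\theta>3/2$, we get (\ref{hyp}).

\emph{Proof of the lower estimate.} We apply (\ref{low}) with the following $m,k$.
\begin{itemize}
\item If $j_*\le2$, take $m=\lceil2n^{\mu_{j_*}}\rceil$, $k=1$. If $j_*\in\{3,4\}$, take $m=1$, $k=\lceil2n^{\sigma_{j_*}}\rceil$. Theorem \ref{A} gives $\phi_n\gtrsim n^{-\kappa_{j_*}}$.
\item If $j_*=5$, take $m=\lceil8n^{\mu_5}\rceil$, $k=\lceil8n^{\sigma_5}\rceil$. Then $m^\Gamma\asymp k^H$, and (\ref{E3}) gives $\phi_n\gtrsim m^{f-\Gamma}\asymp n^{-\kappa_5}$.
\item In the logarithmic case of assertion 2, take $m=\lceil M_n\rceil$, $k=\lceil2n/M_n\rceil$. Then (\ref{Llow}) gives $\phi_n\gtrsim k^{-\kappa_3}m^f$, so $G_n\gtrsim n^{-\theta_3}M_n^{\theta_3+f-\theta_1}$.
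\end{itemize}
Assertions 1 and 2 are proved.

\emph{The limiting cases.} Fix $p_i$, $q_i$, $\rho$ and $\gamma-\delta$. Every pair $a,b>0$ is realized by suitable $s_1$ and $g$ with $v=1$. The right-hand side of (\ref{entries}) is non-increasing in $a$ and $b$, and the widths of a diagonal operator are monotone in its entries. The limiting cases lie on finitely many lines in the $(a,b)$-plane, and the complement of $\Pi$ in the positive quadrant is open. So we may compare $(a,b)$ with arbitrarily close non-limiting points having both coordinates larger, or both smaller. Since $\theta$ is continuous, assertion 3 follows.
\end{proof}

\begin{Rem}\label{rem}\rm
Some restriction on $(a,b)$ in case (E) is necessary. Let $Hf>\Gamma h$, that is, $\kappa_5<\sigma_5\kappa_3$, and let $\rho=1$. Take $m=\lceil8t^{\mu_5}\rceil$, $k=\lceil8t^{\sigma_5}\rceil$ with $t=n^{1/(1-2\kappa_5)}$. Then (\ref{E3}) gives $\phi_n\gtrsim1$, and by (\ref{low})
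$$
\lambda_n({\rm Id})\gtrsim n^{-\theta_6},\qquad \theta_6=\frac{a\mu_5+b\sigma_5}{1-2\kappa_5}.
$$
If $b=(1-2\kappa_3)a$ and $a$ is small, then $\theta=a$, whereas $\theta_6=a(1-2\sigma_5\kappa_3)/(1-2\kappa_5)<a$. By continuity, the formula of assertion 1 fails on an open subset of $\Pi$.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{AGR} Z. Allen-Zhu, R. Gelashvili, I. Razenshteyn, Restricted isometry property for general $p$-norms, arXiv:1407.2178.
\bibitem{BGIKS} R. Berinde, A.C. Gilbert, P. Indyk, H. Karloff, M.J. Strauss, Combining geometry and combinatorics: a unified approach to sparse signal recovery, arXiv:0804.4666.
\bibitem{CPR} B. Codenotti, P. Pudl\'ak, G. Resta, Some structural properties of low-rank matrices related to computational complexity, Theoret. Comput. Sci. 235 (2000), 89--107.
\bibitem{DU} S. Dirksen, T. Ullrich, Gelfand numbers related to structured sparsity and Besov space embeddings with small mixed smoothness, J. Complexity 48 (2018), 69--102.
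\bibitem{FKS} J. Friedman, J. Kahn, E. Szemer\'edi, On the second eigenvalue in random regular graphs, Proc. 21st ACM STOC (1989), 587--598.
\bibitem{Gl} E.D. Gluskin, Norms of random matrices and widths of finite-dimensional sets, Mat. Sb. 120 (1983), 180--189.
\bibitem{Guo} F. Guo, Approximation numbers of critical Besov embeddings, arXiv:2610.25910.
\bibitem{GLR} V. Guruswami, J.R. Lee, A. Razborov, Almost Euclidean subspaces of $\ell_1^N$ via expander codes, Combinatorica 30 (2010), 47--68.
\bibitem{HS} D.D. Haroske, L. Skrzypczak, Entropy and approximation numbers of embeddings of function spaces with Muckenhoupt weights, I, Rev. Mat. Complut. 21 (2008), 135--177.
\bibitem{He} S. Heinrich, On the relation between linear $n$-widths and approximation numbers, J. Approx. Theory 58 (1989), 315--333.
\bibitem{Ka} B.S. Kashin, The widths of certain finite-dimensional sets and classes of smooth functions, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 334--351.
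\bibitem{MR} Yu. Malykhin, K. Ryutin, Kolmogorov widths of balls in mixed norms: the case of rigidity, arXiv:2502.20152.
\bibitem{Pi} A. Pietsch, $s$-numbers of operators in Banach spaces, Studia Math. 51 (1974), 201--223.
\bibitem{Ro} H.P. Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables, Israel J. Math. 8 (1970), 273--303.
\bibitem{V} A.A. Vasil'eva, Kolmogorov and linear widths of the weighted Besov classes with singularity at the origin, J. Approx. Theory 167 (2013), 1--41; arXiv:1210.1392.
\bibitem{V2} A.A. Vasil'eva, Kolmogorov widths of anisotropic Sobolev classes, arXiv:2406.02995.
\bibitem{ZF} S. Zhang, G. Fang, Widths of embeddings in weighted function spaces, arXiv:1102.0681.
\end{thebibliography}
\end{document}
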